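\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newcommand{\bP}{\mathbb P}
\newcommand{\tP}{\tilde{\mathbb P}}
\newcommand{\tG}{\tilde{\mathbb G}}
\newcommand{\bG}{\mathbb G}
\newcommand{\bW}{\mathbb W}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\title{Randomization Empirical Processes: Necessary and Sufficient Conditions for Conditional Weak Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A randomization test compares a statistic with its values on randomly transformed data. If the sampling distribution is not invariant under the transformations, the validity of the test rests on a conditional limit theorem. Dobler proved such a theorem for empirical processes, in outer probability and under three Donsker assumptions. This paper determines exactly when the conclusion holds, both in probability and almost surely.

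Convergence in probability is equivalent to one Donsker property, that of the conditionally centred class. Almost sure convergence is equivalent to this property together with the conditional negligibility of the largest summand. For finite groups the latter is a second moment condition, as for the bootstrap. For infinite groups it is weaker, and it is not determined by the distribution of the summands. We also prove, with a converse, Dobler's conjecture on the combination of randomization and permutation. Finally, we characterize the balanced subgroups of a finite wreath product, acting on the whole sample, that admit a conditional Donsker theorem.
\end{abstract}

\section{Introduction}\label{sec:intro}

Randomization tests are exact for every sample size when the transformations form a group that leaves the sampling distribution invariant. A hypothesis about a mean, a correlation or a rank effect does not usually imply such an invariance. The test then needs an asymptotic justification, which requires the limit of the randomization distribution given the data. Hoeffding \cite{hoeffding} gave the basic criterion for its convergence. Romano \cite{romano} studied tests without the invariance assumption, and Janssen \cite{janssen} and Chung and Romano \cite{chung} showed how studentization restores the level of permutation tests.

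Dobler \cite{dobler} brought these questions into empirical process theory. Each observation $X_i\sim\bP$ is replaced by $G_i(X_i)\sim\tP$, where the $G_i$ are independent and uniform on a group $\cG$. His Theorem~1 states that the conditionally centred empirical process of the new sample converges, given the data and in outer probability, to a Gaussian process. It assumes that the index class $\cF$ is both $\bP$- and $\tP$-Donsker, that the class of group averages is $\bP$-Donsker, and that three families of means are bounded. The theorem is still applied in this form \cite{dkas}. Beare and Seo \cite{beare} proved a related result for two-element groups acting on rank pairs.

More is known for other resampling schemes. Gin\'e and Zinn \cite{gz} showed that Efron's bootstrap process converges in probability if and only if the class is Donsker. It converges almost surely if and only if, in addition, the centred envelope is square integrable. Ledoux, Talagrand and Zinn obtained the corresponding results for multiplier processes; see \cite[Chapter~10]{lt} and \cite[Section~2.9]{vw}. These cover randomization by a group with two elements. For two-sample permutation processes, sufficient conditions are given in \cite[Section~3.7]{vw} and \cite{han}. Wellner \cite{wellner} discusses the converse problem for exchangeable weights.

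Our aim is to find the exact conditions for an arbitrary group. Convergence in outer probability turns out to be equivalent to the Donsker property of the conditionally centred class. This follows from the $\tP$-Donsker property alone, so all other assumptions of \cite[Theorem~1]{dobler} can be dropped. The main result concerns almost sure convergence, where the answer differs from that of Gin\'e and Zinn. A square integrable envelope is not necessary. What is needed is that the largest summand be negligible given the data. The proof converts this condition into exponential moment bounds and combines them with the concentration of self-bounding functions \cite{blm}. No measurability assumption on the class is made.

We then turn to two questions left open in \cite{dobler}. Section~4.3 there conjectures a limit theorem for randomization followed by a permutation of two samples. We prove it, with necessary and sufficient conditions in both modes of convergence. The discussion there asks for conditions on a group acting on the whole sample under which randomization and permutation can be treated together. We answer this for balanced subgroups of $\cG\wr S_N$ with $\cG$ finite. Koning and Hemerik \cite{koning} proposed small subgroups as a means of gaining power, and Kim and Kim \cite{kim} study scalar statistics under non-uniform permutation laws. Han and Wellner \cite{hw} derive conditional Donsker theorems for dependent sampling weights from finite-dimensional convergence. Our criterion involves only the law of one finite contingency table.

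Section~\ref{sec:ex} poses three examples and Section~\ref{sec:setup} fixes the notation. The results are stated in Section~\ref{sec:main} and applied to the examples in Section~\ref{sec:excontd}. Section~\ref{sec:disc} lists what remains open. The proofs of the general results are in the appendix.

\section{Three examples}\label{sec:ex}

\subsection{Paired data with heavy tails}
The marginal distributions of a pair $(Y,Z)$ may be compared through the Wasserstein distance of their empirical versions, with critical values obtained by swapping the entries of each pair at random. The assumptions of \cite{dobler} force $EY^2<\infty$. Yet a swap hardly changes a pair whose entries are close, however large they are. Which tail condition is really needed?

\subsection{Random rotations}
Suppose that bivariate observations are rotated independently about the origin. Does convergence in probability of the conditional distribution imply convergence for almost every data sequence? If not, can the difference be read off from the distribution of the rotated observations, as the bootstrap suggests?

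\subsection{Small groups of sign changes}
The $2^N$ sign changes of $N$ observations may be replaced by a subgroup with about $N$ elements without losing exactness under symmetry \cite{koning}. The signs are then strongly dependent. Is there still a conditional Donsker theorem for asymmetric data, and what is the limit?

\section{Empirical processes and conditional convergence}\label{sec:setup}

Let $(\cX,\bP)$ and $(\cG,Q)$ be probability spaces and let $(x,g)\mapsto g(x)\in\cX$ be measurable. The leading case is a group with its uniform distribution, but the group structure is used only in Section~\ref{sec:groups}. The independent variables $X_i\sim\bP$ and $G_i\sim Q$, and any auxiliary variables, are coordinates on a product space with probability $P$. We write $E_G$ and $P_G$ for integration over all coordinates other than the data $X_1,X_2,\dots$. The minimal measurable majorant and maximal measurable minorant of $T$ on the product space are $T^*$ and $T_*$.

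Let $\cF$ be a class of measurable real functions on $\cX$. Put
\[
Q_xf=\int f(g(x))\dd Q(g),\qquad f^\circ(x,g)=f(g(x))-Q_xf ,
\]
and define $\tilde\cF=\{x\mapsto Q_xf:f\in\cF\}$ and $\cF^\circ=\{f^\circ:f\in\cF\}$. We assume that every $Q_xf$ exists and is finite, and that $\sup_f|f^\circ(x,g)|<\infty$ for all $(x,g)$. This only says that the \emph{randomization empirical process}
\[
\tG_nf=\sqrt n(\tP_n-\bP_n^{\cG})f=\frac1{\sqrt n}\sum_{i=1}^nf^\circ(X_i,G_i)
\]
is a map into $\ell^\infty(\cF)$. Here $\tP_n$ is the empirical measure of the $G_i(X_i)$, and $\bP_n^{\cG}f=n^{-1}\sum_{i\le n}Q_{X_i}f$. Supremum norms are written $\|\cdot\|$, or $\|\cdot\|_{\cH}$ to indicate the index set.

We call $\cF$ \emph{$\tP$-Donsker} if $\cF\subset L^2(\tP)$ and $\sqrt n(\tP_n-\tP)$ converges weakly to a tight limit. The usual Donsker property on $(\cX,\tP)^{\mathbb N}$ implies this, since composition with a measure-preserving map does not increase outer expectations.

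Let $BL_1$ be the set of real functions on the relevant normed space that are bounded by 1 and have Lipschitz constant at most 1. As in \cite{vw}, a sequence $\bW_n$ \emph{converges conditionally in outer probability} to a tight $\bW$ if
\begin{equation}\label{eq:def}
\sup_{\chi\in BL_1}|E_G^*\chi(\bW_n)-E\chi(\bW)|\to0
\quad\text{and}\quad
E_G\chi(\bW_n)^*-E_G\chi(\bW_n)_*\to0\ \ (\chi\in BL_1)
\end{equation}
in outer probability. Here $E_G^*$ is the outer integral for fixed data. The second requirement is asymptotic measurability, and it is void for measurable $\bW_n$. If \eqref{eq:def} holds outer almost surely, we say that $\bW_n$ \emph{converges conditionally outer almost surely}.

A measurable function $H:\cX\times\cG\to[0,\infty]$ is \emph{conditionally negligible} under $\bP$ if
\begin{equation}\label{eq:N}
\sum_{i=1}^nQ\{g:H(X_i,g)>\sqrt n\}\to0\quad\text{almost surely}.\tag{N}
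\end{equation}
Equivalently, $P_G(\max_{i\le n}H(X_i,G_i)>\sqrt n)\to0$ almost surely. For a given $H$ we write
\begin{equation}\label{eq:pj}
H_i=H(X_i,G_i),\qquad p_j(x)=Q\{g:H(x,g)>2^j\},\qquad V_j=\sum_{i\le4^j}p_j(X_i)\qquad(j\ge1).
\end{equation}

\section{Main results}\label{sec:main}

\subsection{Convergence in outer probability}

\begin{thm}\label{thm:prob}
\textup{(a)} The process $\tG_n$ converges conditionally in outer probability to a tight limit if and only if $\cF^\circ$ is $\bP\otimes Q$-Donsker. The limit $\tG$ is then centred Gaussian with covariance
\[
E(\tG f\,\tG h)=\bP\big(Q_\cdot(fh)-Q_\cdot f\,Q_\cdot h\big).
\]
\textup{(b)} The class $\cF$ is $\tP$-Donsker if and only if $\cF^\circ$ is $\bP\otimes Q$-Donsker and $\tilde\cF$ is $\bP$-Donsker.
\end{thm}

Thus the $\tP$-Donsker assumption by itself gives the conclusion of \cite[Theorem~1]{dobler}. Part~(b) shows by how much it exceeds the necessary condition. The delta-method \cite[Theorem~2]{dobler} simplifies in the same way.

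\begin{cor}\label{cor:delta}
Let $\cF$ be $\tP$-Donsker with $\|\tP\|_\cF<\infty$. Let $\varphi$ map a subset of $\ell^\infty(\cF)$, containing $\tP$ and the values of $\tP_n$ and $\bP_n^\cG$, into a normed space. Suppose that $\varphi$ is Hadamard-differentiable at $\tP$, tangentially to a subspace that carries the weak limits of $\sqrt n(\tP_n-\tP)$ and $\sqrt n(\bP^\cG_n-\tP)$, with a derivative $\varphi'$ that is linear and continuous on $\ell^\infty(\cF)$. Then $\sqrt n(\varphi(\tP_n)-\varphi(\bP_n^\cG))$ converges conditionally in outer probability to $\varphi'(\tG)$.
\end{cor}

\subsection{Almost sure convergence}

In this subsection $H=(\sup_f|f^\circ|)^*$ is the measurable envelope of $\cF^\circ$ under $\bP\otimes Q$.

\begin{thm}\label{thm:as}
The following statements are equivalent.
\begin{itemize}
\item[\textup{(i)}] $\tG_n$ converges conditionally outer almost surely to a tight limit.
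\item[\textup{(ii)}] $\cF^\circ$ is $\bP\otimes Q$-Donsker and $H$ is conditionally negligible.
\item[\textup{(iii)}] $\cF^\circ$ is $\bP\otimes Q$-Donsker and $\sum_jP(V_j>\eta)<\infty$ for every $\eta>0$.
\end{itemize}
\end{thm}

Condition \eqref{eq:N} concerns only sums of independent real variables with values in $[0,1]$. It lies between two moment conditions, which coincide for finite groups.

\begin{cor}\label{cor:moment}
Let $\cF^\circ$ be $\bP\otimes Q$-Donsker.
\begin{itemize}
\item[\textup{(a)}] If $E\min_{l\le r}H(X_1,G_l)^2<\infty$ for some integer $r\ge1$, then \textup{(i)} holds. In particular it holds if $\cF$ has a $\tP$-square integrable envelope.
\item[\textup{(b)}] If \textup{(i)} holds, then $\sum_j4^jP(p_j(X_1)>u)<\infty$ for all $u>0$. That is, every conditional quantile of $H_1$ given $X_1$, of order less than one, is square integrable.
\item[\textup{(c)}] If $Q$ is uniform on a finite set, then \textup{(i)} holds if and only if $EH_1^2<\infty$.
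\end{itemize}
\end{cor}

Section~\ref{sec:rot} shows that (a) is not necessary, and that no condition on the law of $(f^\circ(X_1,G_1))_{f\in\cF}$ can replace \eqref{eq:N}.

\subsection{Randomization followed by permutation}\label{sec:perm}

Take the first $n_1$ and $n_2=N-n_1$ terms of two independent i.i.d.\ sequences with laws $\bP_1$ and $\bP_2$. Assume that $n_1/N\to\lambda\in(0,1)$ as $N$ runs through the integers. Each observation receives its own transformation with law $Q$, which gives the laws $\tP_1,\tP_2$ and the pooled randomized sample $Y_1,\dots,Y_N$. For an independent uniform permutation $\pi$, let
\[
\bG_N^\pi=\sqrt{n_1}\Big(\frac1{n_1}\sum_{i=1}^{n_1}\delta_{Y_{\pi(i)}}-\frac1N\sum_{j=1}^N\delta_{Y_j}\Big).
\]
We condition on the original data only. So that $\bG^\pi_N$ has bounded paths, assume from now on that $\sup_f|f(x)|<\infty$ for every $x$. Let $F_k$ be the measurable majorant of $\sup_f|f(g(x))|$ under $\bP_k\otimes Q$.

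\begin{thm}\label{thm:perm}
The process $\bG_N^\pi$ converges conditionally in outer probability to a tight limit if and only if $\cF$ is $\tP_1$- and $\tP_2$-Donsker. It does so outer almost surely if and only if, in addition, $F_k$ is conditionally negligible under $\bP_k$ for $k=1,2$. The limit is $\sqrt{1-\lambda}$ times a $(\lambda\tP_1+(1-\lambda)\tP_2)$-Brownian bridge.
\end{thm}

Sufficiency in the first statement is the conjecture in \cite[Section~4.3]{dobler}. For the trivial group, \eqref{eq:N} means square integrability. The theorem then shows that the conditions for the ordinary permutation process in \cite[Theorems~3.7.1 and 3.7.2]{vw} are also necessary.

\subsection{Groups acting on the whole sample}\label{sec:groups}

Let $\cG$ be a finite group acting on $\cX$, with $Q$ uniform. Partition $\{1,\dots,N\}$ into sets $I_1,\dots,I_K$ of sizes $n_k$, where $K\ge1$ is fixed and $n_k/N\to\lambda_k>0$. The observations are independent, with $X_j\sim\bP_k$ for $j\in I_k$. An element $\gamma=(\pi;g_1,\dots,g_N)$ of the wreath product $\cG\wr S_N$ puts $g_j(X_j)$ in position $\pi(j)$. We give observation $j$ the \emph{label} $L_j=(a,g_j)$ if $\pi(j)\in I_a$.

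Let $\gamma$ be uniform on a subgroup $\Gamma_N$ of $\cG\wr S_N$ and independent of the data. We call $\Gamma_N$ \emph{balanced} if every $L_j$ has the law $\nu_N(a,g)=n_a/(N|\cG|)$. Examples are $\cG^N$ for $K=1$, the group $S_N$ for trivial $\cG$, and $\cG\wr S_N$ itself. The jointly centred empirical processes of the $K$ new samples are
\[
\bW_N(b,f)=\frac1{\sqrt N}\sum_{j=1}^N\Big(1\{\pi(j)\in I_b\}f(g_j(X_j))-\frac{n_b}NQ_{X_j}f\Big),\qquad b\le K,\ f\in\cF .
\]
The group enters the criterion through the table
\[
T_N(k,\ell)=N^{-1/2}\big(\#\{j\in I_k:L_j=\ell\}-n_k\nu_N(\ell)\big),
\]
which does not involve the data. For an index $u=(b,f)$ and a label $\ell=(a,g)$, put $u_\ell(x)=1\{a=b\}f(g(x))$. Let $\nu=\lim\nu_N$ and $\Sigma_{\ell\ell'}=\nu(\ell)1\{\ell=\ell'\}-\nu(\ell)\nu(\ell')$.

\begin{thm}\label{thm:groups}
Let the groups $\Gamma_N$ be balanced.

\textup{(a)} Suppose that $T_N$ converges in distribution to some $T$. If $\cF$ is $\tP_k$-Donsker for every $k$, then $\bW_N$ converges conditionally in outer probability to
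\[
\bW(u)=\mathbb B(u)+\sum_{k,\ell}T(k,\ell)\,\bP_ku_\ell .
\]
Here $\mathbb B$ is a centred Gaussian process, independent of $T$, with
\[
E\,\mathbb B(u)\mathbb B(v)=\sum_k\lambda_k\sum_{\ell,\ell'}\Sigma_{\ell\ell'}\,\mathrm{cov}_{\bP_k}(u_\ell,v_{\ell'}).
\]

\textup{(b)} Suppose that singletons in $\cX$ are measurable and that there are $K$ distinct orbits of size $|\cG|$. If $\bW_N$ converges conditionally in outer probability for all $\bP_1,\dots,\bP_K$ and all finite classes of bounded functions, then $T_N$ converges in distribution.
\end{thm}

No asymptotic independence of two random group elements is assumed in (a). The group structure supplies it. The theorem also explains the two kinds of limit contrasted in \cite{dobler}. For $K=1$ and $\Gamma_N=\cG^N$ the table is multinomial and $\bW$ is the process $\tG$ of Theorem~\ref{thm:prob}. For $\Gamma_N=S_N$ the table is hypergeometric and each $\bW(b,\cdot)$ is a multiple of the pooled Brownian bridge.

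\section{Three examples continued}\label{sec:excontd}

\subsection{The Wasserstein statistic for paired data}
Let $\cG$ swap the coordinates of $\R^2$. Let $\cF$ consist of the maps $(y,z)\mapsto\phi(y)$, where $\phi$ is 1-Lipschitz and $\phi(0)=0$. Then $2\|\tG_n\|/\sqrt n$ is the Wasserstein distance between the two empirical marginals after randomization.

Put $U(t)=1\{Z\le t\}-1\{Y\le t\}$, so that $\phi(Y)-\phi(Z)=\int\phi'U$. The map $u\mapsto(\int\phi'u)_\phi$ embeds $L^1(\R)$ isometrically in $\ell^\infty(\cF)$. Hence $\cF^\circ$ is Donsker if and only if $U$, multiplied by a random sign, satisfies the central limit theorem in $L^1(\R)$. A centred random element $U'$ of $L^1(\R)$ does so if and only if $\int(EU'(t)^2)^{1/2}\dd t<\infty$ \cite[Chapter~10]{lt}. The condition is therefore
\[
J=\int_{\R}\sqrt{P\big(\min(Y,Z)\le t<\max(Y,Z)\big)}\dd t<\infty .
\]
Moreover $H_1=|Y-Z|/2$, and $E(Y-Z)^2\le J^2$ by Minkowski's inequality. So $J<\infty$ is necessary and sufficient in both modes of convergence. It holds, for instance, if $|Y-Z|\le1$ and $Y$ has a density of order $|t|^{-1-\alpha}$ with $\alpha>1$. For $\alpha\le2$ this allows an infinite variance.

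\subsection{Rotations: equal laws with different almost sure behaviour}\label{sec:rot}
Let $\cG$ be the rotation group of the plane. Fix a non-increasing sequence $q_k\in[1/k,1]$. Let $\bP$ be rotation invariant, with mass $4^{-k}/(kq_k)$ on the circle of radius $k=1,2,\dots$ and the remaining mass at the origin. Let $f_k$ equal $2^k$ on an arc covering the fraction $q_k/2$ of that circle, $-2^k$ on the opposite arc, and $0$ elsewhere. Put $\cF=\{f_k:k\ge1\}$.

Then $\tP=\bP$ and $Q_xf_k=0$. The supports of the $f_k$ are disjoint and $\bP(f_k=2^k)=\bP(f_k=-2^k)=4^{-k}/(2k)$. So the unconditional law of $\tG_n$ does not depend on $(q_k)$. Fourth moments for $k\le\log_4n$ and a union bound for larger $k$ give
\[
P\Big(\sup_{k>m}|\tG_nf_k|>\eps\Big)\le\eps^{-4}\sum_{m<k\le\log_4n}\Big(\frac3{k^2}+\frac{4^k}{kn}\Big)+n\sum_{k>\log_4n}\frac{4^{-k}}k\le\frac3{m\eps^4}+o(1).
\]
Hence $\cF$ is Donsker, and all assumptions of \cite[Theorem~1]{dobler} hold.

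Nevertheless, \emph{the convergence is almost sure if and only if $q_k\to0$}. Indeed, $p_j(x)=q_k$ on the circle of radius $k>j$, and $p_j(x)=0$ elsewhere. If $\inf_kq_k>u>0$, then $4^jP(p_j(X_1)>u)\ge1/(4j+4)$, and Corollary~\ref{cor:moment}(b) rules out almost sure convergence. If $q_k\to0$, then $p_j\le\eta/3$ for large $j$, while $EV_j\le1/j$. Inequality \eqref{eq:hj} below gives
\[
P(V_j>\eta)\le P(V_j>\eta/3)^2\le9/(\eta j)^2,
\]
and Theorem~\ref{thm:as} applies. For $q_k=1/(1+\log k)$ the convergence is thus almost sure, although $E\min_{l\le r}H(X_1,G_l)^2=\sum_kq_k^{r-1}/k=\infty$ for every $r$.

\subsection{Subgroups of sign changes}
Let $K=1$, $\cG=\{\pm1\}$, $\cX=\R^d$ and $f_o(x)=(f(x)-f(-x))/2$. Let $\bG_\bP$ denote a $\bP$-Brownian bridge. If $N^{-1/2}\sum_jg_j$ converges in distribution to $\zeta$, then Theorem~\ref{thm:groups} gives the limit
\[
\bW(f)=\bG_\bP f_o+\zeta\,\bP f_o ,
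\]
with $\zeta$ independent of $\bG_\bP$. For the full group, $\zeta$ is standard normal.

Now let $2^{m-1}\le N<2^m$ and $g_j=(-1)^{\langle a,j\rangle}$, where $a\in\{0,1\}^m$ and $j$ is identified with its binary digits. This is a balanced group with at most $2N$ elements. The set $\{0,\dots,N\}$ is a union of at most $m$ disjoint dyadic intervals. The sum of the signs over such an interval of length $2^l$ vanishes unless the lowest $l$ digits of $a$ are zero. Hence $E|\sum_jg_j|\le m+1$ and $\zeta=0$. This small group therefore reproduces the limit of $\sqrt N(\bP_N-\bP)f_o$, where $\bP_N$ is the empirical measure of the data, whether or not $\bP$ is symmetric.

The limit need not be Gaussian. For $N=m^2$ and $g_{(i,j)}=\eps_i\eps_j'$ with independent signs, $\zeta$ is a product of two independent standard normal variables.

\section{Discussion and future research}\label{sec:disc}

For independent transformations, with or without a subsequent permutation, Theorems~\ref{thm:prob}--\ref{thm:perm} characterize both modes of conditional convergence. Theorem~\ref{thm:groups} is less complete. It concerns finite $\cG$, balanced subgroups and convergence in probability, and its converse refers to all distributions at once. We have not obtained an almost sure version, or a criterion for subgroups of $\cG\wr S_N$ with $\cG$ infinite. The present proof uses finiteness in an essential way, since it bounds the law of $g(X_1)$ by $|\cG|\,\tP$.

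\appendix

\section{Preliminaries}

We use the following standard facts.
\begin{itemize}
\item[(T1)] Measurable majorants are subadditive. The majorant of a map that depends on only some coordinates of a product space can be chosen to depend only on these \cite[Section~1.2]{vw}. If $S(f)=E_1S'(f)$ for all $f$, where $E_1$ integrates out some coordinates, then $\|S\|^*\le E_1\|S'\|^*$ almost surely, because the right side is a measurable majorant. We call this Jensen's inequality.
\item[(T2)] A sequence $\bW_n$ in $\ell^\infty(U)$ converges weakly to a tight limit if and only if its marginals converge in law and, for each $\eps>0$, there is a map $\Pi:U\to U$ with finite range such that $\limsup_nP^*(\|\bW_n-\bW_n\circ\Pi\|>\eps)<\eps$ \cite[Theorems~1.5.4 and 1.5.6]{vw}.
\item[(T3)] A Donsker class with empirical process $\bG_n$ is totally bounded for the standard deviation semimetric $\rho$, and $\lim_{\delta\downarrow0}\limsup_nE^*\sup_{\rho(f,h)<\delta}|\bG_n(f-h)|=0$. The envelope of the centred class has a tail of order $o(t^{-2})$ \cite[Lemmas~2.3.9 and 2.3.11]{vw}.
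\item[(T4)] If $Z_i$ are i.i.d.\ and real, and $n^{-1/2}\sum_{i\le n}Z_i$ is bounded in probability, then $EZ_1^2<\infty$ \cite[Section~10.1]{lt}.
\end{itemize}
Given maps $\Pi_m:\cF\to\cF$, we write $\cF_m=\{f-\Pi_mf:f\in\cF\}$.

Definition \eqref{eq:def} implies $E_G\chi(\bW_n)^*\to E\chi(\bW)$ in the respective mode. By bounded convergence, conditional convergence therefore implies unconditional weak convergence. In the almost sure case, the choice $\chi(z)=\min\{1,(2\|z\|/t-1)_+\}$ with $t\ge2$ gives
\begin{equation}\label{eq:port}
\limsup_nP_G(\|\bW_n\|^*>t)\le P(\|\bW\|>t/2)\quad\text{almost surely}.
\end{equation}
If $\bW$ is tight and Gaussian, the right side is $o(t^{-2})$.

\begin{lemma}\label{lem:approx}
Let $\bW_n$ be maps into $\ell^\infty(U)$ with measurable coordinates. Let $\Pi_m:U\to U$ have finite range, and put $R_{n,m}=\min(\|\bW_n-\bW_n\circ\Pi_m\|^*,2)$.
\begin{itemize}
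\item[\textup{(a)}] Suppose that the conditional law of each finite-dimensional marginal converges weakly, in probability, to a non-random law, and that $\lim_m\limsup_nER_{n,m}=0$. Then $\bW_n$ converges conditionally in outer probability to a tight limit with these marginals.
\item[\textup{(b)}] If the marginal convergence is almost sure and $\lim_m\limsup_nE_GR_{n,m}=0$ almost surely, then the convergence holds outer almost surely.
\end{itemize}
\end{lemma}

\begin{proof}
By Fatou's lemma, the assumptions of (b) imply those of (a). By (T2), $\bW_n$ converges weakly to a tight $\bW$. Thus $r_m=E\min(\|\bW-\bW\circ\Pi_m\|,2)=\lim_nER_{n,m}$ tends to zero.

For $\chi\in BL_1$, the measurable variables $\chi(\bW_n\circ\Pi_m)\pm R_{n,m}$ enclose $\chi(\bW_n)$. Both expressions in \eqref{eq:def} are therefore at most $2E_GR_{n,m}+d_{n,m}+r_m$. Here $d_{n,m}$ is the bounded Lipschitz distance between the conditional law of the finite-dimensional vector $\bW_n\circ\Pi_m$ and its limit. This bound is measurable. Let $n\to\infty$ and then $m\to\infty$.
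\end{proof}

\begin{lemma}\label{lem:N}
For a measurable $H\ge0$, the following are equivalent.
\begin{itemize}
\item[\textup{(a)}] $H$ satisfies \eqref{eq:N}.
\item[\textup{(b)}] There is a function $\beta(t)=o(t^{-2})$ such that, for each large $t$, almost surely $\limsup_nP_G(\max_{i\le n}H_i>t\sqrt n)\le\beta(t)$.
\item[\textup{(c)}] $\sum_jP(V_j>\eta)<\infty$ for every $\eta>0$.
\end{itemize}
They imply that every positive multiple of $H$ satisfies \eqref{eq:N}, and that $P(H_1>t)=o(t^{-2})$.
\end{lemma}

\begin{proof}
Clearly (a) implies (b) with $\beta=0$. Assume (b), and let $t=2^r$ be so large that $\beta(t)\le1/2$. For $n=4^{j-r}$ the probability in (b) is at least $1-\exp(-\sum_{i\le n}p_j(X_i))$. So $\limsup_j\sum_{i\le4^{j-r}}p_j(X_i)\le2\beta(t)$ almost surely.

The sums $V_j'$ of $p_j(X_i)$ over $4^{j-r-1}<i\le2\cdot4^{j-r-1}$ are independent for different $j$. By the second Borel--Cantelli lemma, $\sum_jP(V'_j>\eta')<\infty$ for $\eta'>2\beta(t)$. Since $V_j$ is a sum of $4t^2$ copies of $V_j'$, the series in (c) converges for $\eta>8t^2\beta(t)$. Letting $r\to\infty$ gives (c).

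Assume (c). By a union bound and the first Borel--Cantelli lemma, $\sum_{i\le4^{j+r}}p_j(X_i)\to0$ almost surely for each $r\ge1$. For $4^{j+r-1}\le n<4^{j+r}$, this sum dominates $\sum_{i\le n}Q\{g:2^{r-1}H(X_i,g)>\sqrt n\}$. So all multiples of $H$ satisfy \eqref{eq:N}. Finally, $Ee^{-V_j}\to1$ and $Ee^{-V_j}\le\exp(-4^jEp_j(X_1)/2)$. Hence $4^jP(H_1>2^j)\to0$.
\end{proof}

\section{A conditional maximal inequality}

The following result takes the place of the almost sure bound for multiplier processes in \cite[Section~2.9]{vw}, which requires a square integrable envelope.

\begin{prop}\label{prop:max}
Let $\cH$ be a class of measurable functions on $\cX\times\cG$ with $\int h(x,g)\dd Q(g)=0$ for all $x$ and $h$. Suppose that $\cH$ has a measurable envelope $H$ satisfying \eqref{eq:N}. Put $S_nh=\sum_{i\le n}h(X_i,G_i)$ and $M=\limsup_nn^{-1/2}E^*\|S_n\|_\cH$. Then, almost surely,
\[
\lim_{\delta\downarrow0}\ \limsup_n\ E_G\Big[n^{-1/2}\|S_n\|_\cH^*\,1\Big\{\max_{i\le n}H_i\le\delta\sqrt n\Big\}\Big]\le4M .
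\]
In particular, $\limsup_nE_G\min(n^{-1/2}\|S_n\|^*_\cH,2)\le4M$ almost surely.
\end{prop}

We first extract exponential moments from \eqref{eq:N}. In addition to \eqref{eq:pj}, set $p_0\equiv1$.

\begin{lemma}\label{lem:exp}
Under \eqref{eq:N} there are numbers $\kappa_j\ge1$ and $C_1<\infty$ such that $\sum_je^{-2\kappa_j}<\infty$ and
\[
4^jE\big(e^{\kappa p_j(X_1)}-1\big)\le C_1\kappa\qquad(j\ge0,\ 0\le\kappa\le\kappa_j).
\]
\end{lemma}

\begin{proof}
Let $V$ be a finite sum of independent variables with values in $[0,b]$. Stopping when the partial sums first exceed $s$ gives the Hoffmann-J{\o}rgensen-type inequality
\begin{equation}\label{eq:hj}
P(V>s+b+s')\le P(V>s)\,P(V>s')\qquad(s,s'\ge0).
\end{equation}
Put $\tau_j=P(V_j>1)+2^{-j}$, which is summable by Lemma~\ref{lem:N}. By \eqref{eq:hj}, $P(V_j>2m)\le\tau_j^m$ for all integers $m\ge0$. For large $j$, define $\kappa_j$ by $e^{-2\kappa_j}=2\tau_j$. Then $1\le\kappa_j\le j$ and
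\[
Ee^{\kappa_jV_j}\le\sum_{m\ge0}e^{2\kappa_j(m+1)}\tau_j^m=2e^{2\kappa_j}\le e^{3\kappa_j}.
\]
Taking the $4^j$-th root gives $Ee^{\kappa_jp_j(X_1)}\le\exp(3\kappa_j4^{-j})\le1+6\kappa_j4^{-j}$. For the finitely many remaining $j$, take $\kappa_j=1$ and enlarge the constant. The bound for smaller $\kappa$ follows by convexity.
\end{proof}

The next lemma adapts the entropy argument for self-bounding functions \cite[Chapter~6]{blm} to increments of varying size. Write $[n]=\{1,\dots,n\}$ and $\psi(u)=e^u1\{u>1\}$.

\begin{lemma}\label{lem:self}
For $I\subset[n]$, let $\Phi_I\ge0$ be a bounded measurable function of $(X_i)_{i\in I}$. Suppose that, for some measurable $w\ge0$ and almost surely,
\begin{equation}\label{eq:self}
0\le\Phi_I-\Phi_{I\setminus\{i\}}\le w(X_i)\quad(i\in I),\qquad\sum_{i\in I}(\Phi_I-\Phi_{I\setminus\{i\}})\le\Phi_I .
\end{equation}
Then, for all $\theta,y>0$,
\[
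P(\Phi_{[n]}>2E\Phi_{[n]}+2y)\le e^{-\theta y}\big(1+\exp\{nE\psi(\theta w(X_1))\}\big).
\]
\end{lemma}

\begin{proof}
Let $J=\{i:\theta w(X_i)\le1\}$, $Z=\theta\Phi_J$ and $Z_i=\theta\Phi_{J\setminus\{i\}}$. Then $Z_i$ does not depend on $X_i$, and almost surely $0\le Z-Z_i\le1$ and $\sum_i(Z-Z_i)\le Z$. The modified logarithmic Sobolev inequality \cite[Theorem~6.6]{blm} states that
\[
uE(Ze^{uZ})-Ee^{uZ}\log Ee^{uZ}\le\sum_iE\big[e^{uZ}\big(e^{-u(Z-Z_i)}-1+u(Z-Z_i)\big)\big].
\]
For $u>0$ the right side is at most $u^2E(Ze^{uZ})/2$. So $L(u)=\log Ee^{uZ}$ satisfies $uL'-L\le u^2L'/2$, which means that $(1/u-1/2)L(u)$ is non-increasing. Comparing $u=1$ with $u\downarrow0$ gives $L(1)\le2EZ\le2\theta E\Phi_{[n]}$. By Markov's inequality,
\[
P(\Phi_J>2E\Phi_{[n]}+y)\le e^{-\theta y}.
\]
Moreover $\Phi_{[n]}\le\Phi_J+\sum_{i\notin J}w(X_i)$, and by independence
\[
E\exp\Big(\theta\sum_{i\notin J}w(X_i)\Big)\le\big(1+E\psi(\theta w(X_1))\big)^n.
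\]
A second use of Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:max}]
We may assume $M<\infty$. Fix a large integer $r$. For $k\ge1$, let $t=2^k$ and $n=4^{k+r}$.

\emph{Step 1: a self-bounding functional.} Define
\[
w(x)=\frac3t\int H1\{H\le t\}\dd Q,\qquad v(x)=\min\Big\{\int H1\{H\le t\}\dd Q,\ \int H1\{H>t\}\dd Q\Big\},
\]
where the integrands are evaluated at $(x,\cdot)$. Put $\bar h=h1\{H\le t\}-\int h1\{H\le t\}\dd Q$. Since $h(x,\cdot)$ has mean zero, the subtracted integral is at most $v(x)$ in absolute value. Let
\[
\bar S_Ih=\sum_{i\in I}\bar h(X_i,G_i),\qquad\Phi_I=\frac1t\Big(E_G\|\bar S_I\|^*+\sum_{i\in I}v(X_i)\Big).
\]
These variables satisfy \eqref{eq:self}. The increments are non-negative by Jensen's inequality in $G_i$, and at most $w(X_i)$ by the triangle inequality. The last condition follows from the identity $(|I|-1)\bar S_I=\sum_{i\in I}\bar S_{I\setminus\{i\}}$ and the triangle inequality.

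Since $\bar h=h-h1\{H>t\}+\int h1\{H>t\}\dd Q$, we have
\[
tE\Phi_{[n]}\le E^*\|S_n\|+3nE[H_11\{H_1>t\}].
\]
The tail bound in Lemma~\ref{lem:N} gives $E[H_11\{H_1>t\}]=o(1/t)$. Hence
\begin{equation}\label{eq:mean}
\limsup_{k\to\infty}E\Phi_{[n]}\le2^rM .
\end{equation}

\emph{Step 2: the large increments.} With $\kappa_j$ from Lemma~\ref{lem:exp}, put $\mu_k=\min_{1\le l\le k}(\kappa_{k-l}+l)$. Then
\[
\sum_ke^{-2\mu_k}\le\sum_{j\ge0}e^{-2\kappa_j}\sum_{l\ge1}e^{-2l}<\infty,\qquad\frac{\mu_k}{2l}\le\kappa_{k-l}\quad(1\le l\le k).
\]
A dyadic decomposition of $H$ gives
\[
w\le6\sum_{l=1}^k2^{-l}p_{k-l}\le10\max_{1\le l\le k}l^22^{-l}p_{k-l}.
\]
Let $0<s\le1/160$ and $a_l=20sl^32^{-l}$, so that $a_l\le1/2$. Then $s\mu_kw\le\max_la_l\,\frac{\mu_k}{2l}\,p_{k-l}$. For $0<a\le1/2$ and $u\ge0$,
\[
\psi(au)\le a^3u^3e^{u/2}\le24a^3(e^u-1),
\]
because $2\sinh(u/2)\ge u^3/24$. As $\psi$ is non-decreasing, Lemma~\ref{lem:exp} yields
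\[
4^kE\psi(s\mu_kw(X_1))\le\sum_{l=1}^k24a_l^3\,4^l\cdot4^{k-l}E\big(e^{\mu_kp_{k-l}(X_1)/(2l)}-1\big)\le C_2s^3\mu_k .
\]
The constant $C_2$ does not depend on $k$, $r$ or $s$, since $\sum_ll^92^{-l}<\infty$.

\emph{Step 3: conclusion.} Choose $s=(4^rC_2)^{-1/3}$, which is at most $1/160$ for large $r$. Then $nE\psi(s\mu_kw(X_1))\le\mu_k$. Lemma~\ref{lem:self} with $\theta=s\mu_k$ and $y=3/s$ gives
\[
P(\Phi_{[n]}>2E\Phi_{[n]}+6/s)\le2e^{-2\mu_k}.
\]
By the Borel--Cantelli lemma and \eqref{eq:mean}, $\limsup_k\Phi_{[n]}\le2^{r+1}M+6/s$ almost surely.

Let $n/4<m\le n$ and $\delta=2^{-r}$, so that $\delta\sqrt m\le t$. On the event $\{\max_{i\le m}H_i\le\delta\sqrt m\}$ we have $\|S_m\|^*\le\|\bar S_{[m]}\|^*+\sum_{i\le m}v(X_i)$ almost surely. The conditional expectation in the proposition, at sample size $m$, is therefore at most $m^{-1/2}t\,\Phi_{[m]}\le2^{1-r}\Phi_{[n]}$. Its upper limit is at most
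\[
4M+12\cdot2^{-r}/s=4M+12C_2^{1/3}2^{-r/3}.
\]
Let $r\to\infty$; the expression is monotone in $\delta$. The last assertion follows because $P_G(\max_{i\le n}H_i>\delta\sqrt n)\to0$ almost surely for each $\delta>0$, by Lemma~\ref{lem:N}.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:prob}]
(a) Conditional convergence implies unconditional convergence. Each $f^\circ$ has mean zero, and it is square integrable by (T4). So $\tG_n$ is the empirical process of $\cF^\circ$, and this class is Donsker.

Conversely, let $\cF^\circ$ be Donsker. Let $Z(x,g)$ be a vector of finitely many $f^\circ(x,g)$. By the strong law, almost surely,
\[
\frac1n\sum_{i\le n}\int ZZ^\top(X_i,g)\dd Q(g)\to E\,ZZ^\top,\qquad
\frac1n\sum_{i\le n}\int\big(|Z|^21\{|Z|>c\}\big)(X_i,g)\dd Q(g)\to E|Z|^21\{|Z|>c\}
\]
for all integers $c$. The Lindeberg--Feller theorem thus applies for almost every data sequence. The conditional marginals converge almost surely to the stated normal laws. By (T3), there are maps $\Pi_m$ with finite range such that
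\begin{equation}\label{eq:Mm}
M_m=\limsup_nE^*\|\tG_n\|_{\cF_m}\to0 .
\end{equation}
Now apply Lemma~\ref{lem:approx}(a).

(b) Let $\cF$ be $\tP$-Donsker. Then $Q_\cdot f$ and $f^\circ$ are square integrable. Jensen's inequality in the $G_i$ gives, for any maps $\Pi_m$,
\[
E^*\|\sqrt n(\bP_n^\cG-\tP)\|_{\cF_m}\le E^*\|\sqrt n(\tP_n-\tP)\|_{\cF_m}.
\]
By (T3) and (T2), $\tilde\cF$ is $\bP$-Donsker. The identity $\tG_n=\sqrt n(\tP_n-\tP)-\sqrt n(\bP_n^\cG-\tP)$ and (T2) show that $\cF^\circ$ is Donsker as well. The converse follows from the same identity, since a sum of two asymptotically tight sequences is asymptotically tight.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:delta}]
We follow the argument of \cite{dobler}. By Theorem~\ref{thm:prob}(b), both $\sqrt n(\tP_n-\tP)$ and $\sqrt n(\bP_n^\cG-\tP)$ converge unconditionally. Apply the delta-method \cite[Theorem~3.9.4]{vw} to each and subtract. This gives $\sqrt n(\varphi(\tP_n)-\varphi(\bP_n^\cG))=\varphi'(\tG_n)+r_n$, where $\|r_n\|^*\to0$ in probability. Hence $E_G\min(\|r_n\|^*,2)\to0$ in probability. The functions $\chi\circ\varphi'$ with $\chi\in BL_1$ lie in a fixed multiple of $BL_1$, so Theorem~\ref{thm:prob}(a) completes the proof.
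\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:as}]
Statements (ii) and (iii) are equivalent by Lemma~\ref{lem:N}.

Assume (ii). The conditional marginals converge almost surely, as shown above. The class $\{h^\circ:h\in\cF_m\}$ has the conditionally negligible envelope $2H$. Proposition~\ref{prop:max} gives $\limsup_nE_GR_{n,m}\le4M_m$ almost surely, with $M_m$ as in \eqref{eq:Mm}. Lemma~\ref{lem:approx}(b) yields (i).

Assume (i). By Theorem~\ref{thm:prob}, $\cF^\circ$ is Donsker and the limit is Gaussian. By (T3), $H_1<\infty$ almost surely. Put $S_k=\sqrt k\,\tG_k$ and $S_0=0$. Given the data, $\|S_n-S_k\|^*$ is independent of $\|S_1\|^*,\dots,\|S_k\|^*$, by (T1). Splitting according to the first $k$ with $\|S_k\|^*>3s$ therefore gives Etemadi's inequality
\begin{align*}
P_G\Big(\max_{k\le n}\|S_k\|^*>3s\Big)&\le P_G(\|S_n\|^*>s)+\max_{k\le n}P_G(\|S_n-S_k\|^*>2s)\\
&\le3\max_{k\le n}P_G(\|S_k\|^*>s).
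\end{align*}
Take $s=t\sqrt n/6$ and note that $H_k\le\|S_k\|^*+\|S_{k-1}\|^*$. For each fixed $k$, the probability $P_G(\|S_k\|^*>s)$ tends to zero as $n\to\infty$. So \eqref{eq:port} yields, for $t\ge12$ and almost surely,
\[
\limsup_nP_G\Big(\max_{k\le n}H_k>t\sqrt n\Big)\le3\limsup_kP_G(\|\tG_k\|^*>t/6)\le3P(\|\tG\|>t/12).
\]
This is condition (b) of Lemma~\ref{lem:N}, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:moment}]
(a) Write $p_j$ for $p_j(X_1)$. We may assume $r\ge2$. The hypothesis says that $\sum_j4^jEp_j^r<\infty$. Also $EV_j=4^jEp_j\to0$ by (T3). H\"older's inequality gives $(Ep_j^2)^{r-1}\le(Ep_j)^{r-2}Ep_j^r$. By Rosenthal's inequality, and since $2r-2\ge r$,
\[
E|V_j-EV_j|^{2r-2}\le C\big(4^jEp_j^{2r-2}+(4^jEp_j^2)^{r-1}\big)\le C'4^jEp_j^r .
\]
Markov's inequality gives (iii). If $F$ is an envelope of $\cF$, then $H\le F(g(x))+Q_xF$ almost everywhere, which proves the special case.

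(b) By (iii), $\sum_jP(\max_{i\le4^j}p_j(X_i)>u)<\infty$. This is equivalent to the stated series condition.

(c) Sufficiency is (a) with $r=1$. For necessity, take $u=1/(2|\cG|)$ in (b). Then $p_j(x)>u$ if and only if $\max_gH(x,g)>2^j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perm}]
Let $\alpha=n_1/N$, and let $B_j$ indicate that $j\in\{\pi(1),\dots,\pi(n_1)\}$. Then $\bG_N^\pi f=n_1^{-1/2}\sum_j(B_j-\alpha)f(Y_j)$. Below, the $\eps_j$ are independent symmetric signs.

\emph{Sufficiency.} Fix finitely many $f$. For almost all values of the data and the transformations, the empirical means and covariances of the $f(Y_j)$ converge to those under $\lambda\tP_1+(1-\lambda)\tP_2$, and $\max_j|f(Y_j)|=o(\sqrt N)$. Under these conditions the central limit theorem for sampling without replacement \cite{hajek} gives the stated normal limit, given the data and the transformations. Integrating over the transformations, we obtain almost sure convergence of the conditional marginals.

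Both $\sup_f|f(y)|$ and $\sup_f|f(y)-\tP_kf|$ are finite, so $\|\tP_k\|_\cF<\infty$. By (T3), $\cF$ is totally bounded in $L^2(\tP_1+\tP_2)$. Let $\Pi_m$ project onto a finite $1/m$-net. Write $Y_i^{(k)}$ for the randomized observations of sample $k$. Desymmetrization \cite[Lemma~2.3.6]{vw} gives
\[
M_m^{(k)}:=\limsup_n\frac1{\sqrt n}E^*\Big\|\sum_{i\le n}\eps_ih(Y_i^{(k)})\Big\|_{\cF_m}\le2\limsup_n\frac1{\sqrt n}E^*\Big\|\sum_{i\le n}\big(h(Y_i^{(k)})-\tP_kh\big)\Big\|_{\cF_m}+\frac1m ,
\]
which tends to zero as $m\to\infty$, by (T3).

To compare the two kinds of weights, take independent uniform variables $U_j$. Realize $B_j$ as the indicator that $U_j$ is among the $n_1$ smallest, and put $\eps_j=\operatorname{sign}(1/2-U_j)$. By symmetry, $E(\eps_j\mid B)=c_N(B_j-\alpha)$ for a constant $c_N$. Since $c_N\alpha(1-\alpha)=E\eps_1B_1\to\min(\lambda,1-\lambda)$, we have $c_N\ge1$ for large $N$. By Jensen's inequality, for almost all values of the data and the transformations,
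\begin{equation}\label{eq:comp}
E_B\|\bG_N^\pi\|^*_{\cF_m}\le n_1^{-1/2}\sum_{k=1}^2E_\eps\Big\|\sum_{i\le n_k}\eps_ih(Y_i^{(k)})\Big\|_{\cF_m}^* .
\end{equation}
Taking expectations and using Lemma~\ref{lem:approx}(a) proves convergence in outer probability.

Now let both $F_k$ be conditionally negligible. Apply Proposition~\ref{prop:max} to the functions $(x,(g,\eps))\mapsto\eps h(g(x))$, $h\in\cF_m$, with envelope $2F_k$. Multiply \eqref{eq:comp} by the indicator that, for $k=1,2$, all values of $2F_k$ in sample $k$ are at most $\delta\sqrt{n_k}$. This indicator depends on neither $B$ nor $\eps$, and its conditional expectation tends to one almost surely. Letting $\delta\downarrow0$ gives $\limsup_NE_GR_{N,m}\le C(M_m^{(1)}+M_m^{(2)})$ almost surely, where $C$ depends only on $\lambda$. Lemma~\ref{lem:approx}(b) applies.

\emph{Necessity of the Donsker property.} We treat the first sample; the second is handled in the same way. For $i\le n=\lfloor n_1/2\rfloor$, put $\Delta_if=f(Y_{2i-1})-f(Y_{2i})$ and $\beta_i=B_{2i-1}-B_{2i}$. Now take the signs $\eps_i$ independent of $B$. Let $B^\eps$ arise from $B$ by exchanging $B_{2i-1}$ and $B_{2i}$ whenever $\eps_i=-1$. Both $B^\eps$ and $B^{-\eps}$ have the law of $B$, and
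\[
D_Nf:=\sum_j(B_j^\eps-B_j^{-\eps})f(Y_j)=\sum_{i\le n}\eps_i\beta_i\Delta_if .
\]
Let $\cH$ be any subset of $\cF$ or of $\cF-\cF$. It follows that
\begin{equation}\label{eq:swap}
P_G(\|D_N\|^*_\cH>2t\sqrt{n_1})\le2P_G(\|\bG_N^\pi\|_\cH^*>t).
\end{equation}
Given $B$ and $\eps$, the process $D_N$ is a sum of $\sum_i|\beta_i|$ independent copies of the symmetric process $\Delta_1$. By Chebyshev's inequality, $N^{-1}\sum_i|\beta_i|\to\lambda^2(1-\lambda)$ in probability. Put $m=\lfloor\lambda^2(1-\lambda)N/2\rfloor$. L\'evy's inequality and \eqref{eq:swap} give
\[
P\Big(\sum_i|\beta_i|\ge m\Big)\,P^*\Big(\Big\|\sum_{i\le m}\Delta_i\Big\|_\cH>2t\sqrt{n_1}\Big)\le4P^*(\|\bG_N^\pi\|_\cH>t).
\]
The first factor tends to one, and $m$ runs through all large integers.

Suppose that $\bG_N^\pi$ converges conditionally, hence unconditionally, to a tight limit. Taking $\cH=\{f\}$ and using (T4) shows that $\Delta_1f$ is square integrable, and hence so is $f(Y_1)$. Taking $\cH=\{f-\Pi f:f\in\cF\}$ and using (T2) shows that $m^{-1/2}\sum_{i\le m}\Delta_i$ converges weakly to a tight limit. Now use (T3) and integrate out the even-numbered observations by Jensen's inequality. By (T2), $\cF$ is $\tP_1$-Donsker.

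\emph{Necessity of \eqref{eq:N}.} Suppose that the convergence is outer almost sure. By what has been proved, the limit is Gaussian. Fix the data and the transformations, and suppose that $\|\Delta_i\|^*>u$ for some $i\le n$. Then $\beta_i\ne0$ with probability at least $2\alpha(1-\alpha)$. In that case, reversing $\eps_i$ shows that $\|D_N\|^*>u$ for at least half of the sign vectors. With \eqref{eq:swap} we obtain
\[
P_G\Big(\max_{i\le n}\|\Delta_i\|^*>2t\sqrt{n_1}\Big)\le\frac2{\alpha(1-\alpha)}P_G(\|\bG_N^\pi\|^*>t).
\]
Every large $n'$ satisfies $n'\le n$ and $n_1\le4n'$ for some $N$. So by \eqref{eq:port}, condition (b) of Lemma~\ref{lem:N} holds for $\|\Delta_1\|^*$, in the model whose observations and transformations are pairs.

It remains to pass from $\|\Delta_1\|^*$ to $F_1$. Define $p_j$ and $V_j$ from $F_1$. By (T3) there is a $c$ with $(\bP_1\otimes Q)(F_1>c)\le1/4$. Then the set $A=\{x:Q(F_1(x,\cdot)>c)\le1/2\}$ has $\bP_1(A)\ge1/2$. Since $F_1(X_{2i-1},G_{2i-1})\le\|\Delta_i\|^*+F_1(X_{2i},G_{2i})$, we have for $2^{j-1}\ge c$
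\[
P_G(\|\Delta_i\|^*>2^{j-1})\ge\tfrac12\,1_A(X_{2i})\,p_j(X_{2i-1}).
\]
Put $V_j''=\sum_{i\le4^j}1_A(X_{2i})p_j(X_{2i-1})$. Lemma~\ref{lem:N}(c) for $2\|\Delta_1\|^*$ gives $\sum_jP(V_j''>\eta)<\infty$ for all $\eta>0$. The indicators $1_A(X_{2i})$ stochastically dominate fair coin tosses. Given the odd-numbered observations, $V_j''$ is therefore at least $\frac12\sum_{i\le4^j}p_j(X_{2i-1})$ with probability at least $1/2$. Hence $P(V_j>2\eta)\le2P(V_j''>\eta)$, and Lemma~\ref{lem:N} shows that $F_1$ satisfies \eqref{eq:N}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
(b) Choose points $x_1,\dots,x_K$ in the given orbits. Put $\bP_k=\delta_{x_k}$, and let $\cF$ consist of the indicators of the points $g(x_k)$. For the indicator $f$ of $g(x_k)$ we have $\bW_N(a,f)=T_N(k,(a,g))$. So $T_N$ converges in distribution.

(a) Put $\xi_{j\ell}=1\{L_j=\ell\}-\nu_N(\ell)$. Then
\begin{equation}\label{eq:split}
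\bW_N(u)=\frac1{\sqrt N}\sum_{k,\ell}\sum_{j\in I_k}\xi_{j\ell}\big(u_\ell(X_j)-\bP_ku_\ell\big)+\sum_{k,\ell}T_N(k,\ell)\,\bP_ku_\ell .
\end{equation}
Let $\gamma'$ be an independent copy of $\gamma$, and mark the corresponding quantities with a prime.

\emph{Step 1: the weights.} We claim that, in probability,
\begin{equation}\label{eq:weights}
\frac1N\sum_{j\in I_k}\xi_{j\ell}\xi_{j\ell'}\to\lambda_k\Sigma_{\ell\ell'},\qquad\frac1N\sum_{j\in I_k}\xi_{j\ell}\xi'_{j\ell'}\to0 .
\end{equation}
The first limit holds because $T_N/\sqrt N\to0$, so that the label frequencies in $I_k$ converge to $\nu$.

For the second, let $\Gamma_N$ act on $[N]\times\cG$ by $\gamma(j,s)=(\pi(j),g_js)$. Fix $\ell=(a,g)$ and put $z=1_{I_a\times\{g\}}-\nu_N(\ell)$. Then $z$ sums to zero over $[N]\times\cG$, and $\xi_{j\ell}=z(\gamma(j,e))$, where $e$ is the identity. Let $\omega,\omega'$ range over $[N]\times\cG$. Since $\gamma'\gamma^{-1}$ is uniform on $\Gamma_N$,
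\[
\sum_{i,j}(E\xi_{i\ell}\xi_{j\ell})^2\le\sum_{\omega,\omega'}\big(E\,z(\gamma\omega)z(\gamma\omega')\big)^2
=E\Big(\sum_\omega z(\gamma\omega)z(\gamma'\omega)\Big)^2=E\Big(\sum_\omega z(\omega)z(\gamma\omega)\Big)^2 .
\]
The last inner sum equals
\[
\sum_{j\in I_a}z(\gamma(j,g))=\sum_{j\in I_a}\xi_{j,(a,e)}=\sqrt N\,T_N(a,(a,e)).
\]
As $|T_N|/\sqrt N\le1$ entrywise, bounded convergence gives $\sum_{i,j}(E\xi_{i\ell}\xi_{j\ell})^2=o(N^2)$. The second moment of the second average in \eqref{eq:weights} is $N^{-2}\sum_{i,j\in I_k}E(\xi_{i\ell}\xi_{j\ell})E(\xi_{i\ell'}\xi_{j\ell'})$. It tends to zero by the Cauchy--Schwarz inequality.

\emph{Step 2: the marginals.} We use Hoeffding's device of two independent randomizations \cite{hoeffding}. Write a finite linear combination of the $\bW_N(u)$ as $A_N+D_N$, according to the two terms in \eqref{eq:split}. Let $A+D$ be the corresponding combination for $\bW$, where $A\sim N(0,\sigma^2)$.

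Given $(\gamma,\gamma')$, both $A_N$ and $A_N-A_N'$ are sums of independent centred variables. They satisfy Lindeberg's condition uniformly in $(\gamma,\gamma')$, since the weights are bounded and $u_\ell\in L^2(\bP_k)$. By \eqref{eq:weights}, their conditional variances tend in probability to $\sigma^2$ and $2\sigma^2$. The variables $D_N$ and $D_N'$ are independent functions of $\gamma$ and $\gamma'$, and each converges in law to $D$.

Hence $\zeta_N=E_Ge^{\mathrm i(A_N+D_N)}$ satisfies $E\zeta_N\to c$ and $E|\zeta_N|^2\to|c|^2$, where $c=e^{-\sigma^2/2}Ee^{\mathrm iD}$. So $\zeta_N\to c$ in $L^2$. Thus the conditional characteristic function of each marginal converges in probability at every point. By Fubini's theorem, every subsequence has a further subsequence along which, almost surely, it converges Lebesgue-almost everywhere. By the continuity theorem, the conditional marginal laws converge weakly in probability.

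\emph{Step 3: finite approximation.} As in the previous proof, let $\Pi_m$ project $\cF$ onto a finite $1/m$-net in $L^2(\sum_k\tP_k)$. We let it act on $(b,f)$ through $f$. For $h\in\cF_m$ we have $|\bP_k(h\circ g)|\le|\cG|\,\tP_k|h|\le|\cG|/m$.

Fix $k$ and $g$, and let $X_1,X_2,\dots$ now be i.i.d.\ with law $\bP_k$. Put
\[
e_n(k,g)=E^*\Big\|\sum_{j\le n}\big(h(g(X_j))-\bP_k(h\circ g)\big)\Big\|_{\cF_m}.
\]
By Jensen's inequality, omitting independent centred terms does not increase such an expectation. Take $n'=2n|\cG|$ independent uniform elements $G_j$. With probability at least $1/2$, at least $n$ of them equal $g$. Conditioning on the $G_j$ therefore gives
\[
\tfrac12e_n(k,g)\le E^*\Big\|\sum_{j\le n'}\big(h(G_j(X_j))-\bP_k(h\circ G_j)\big)\Big\|_{\cF_m}\le2E^*\Big\|\sum_{j\le n'}\big(h(G_j(X_j))-\tP_kh\big)\Big\|_{\cF_m}.
\]
The second inequality uses Jensen's inequality in the $X_j$. By (T3), $\lim_m\limsup_nn^{-1/2}e_n(k,g)=0$.

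For fixed $\gamma$, each sum over $I_k$ in \eqref{eq:split} is the sum over $\{j\in I_k:L_j=\ell\}$ minus $\nu_N(\ell)$ times the full sum. Consequently
\[
ER_{N,m}\le\frac{2K}{\sqrt N}\sum_{k,g}e_{n_k}(k,g)+E\min\Big(\frac{|\cG|}m\sum_{k,\ell}|T_N(k,\ell)|,\,2\Big).
\]
Since $T_N$ is tight, $\lim_m\limsup_NER_{N,m}=0$. Lemma~\ref{lem:approx}(a) completes the proof.
\end{proof}

\end{document}
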